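\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Degree- and penalty-robust preconditioning of a hybridizable
  discontinuous Galerkin method for Biot's consolidation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
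  We construct a preconditioner for the statically condensed
  hybridizable discontinuous Galerkin (HDG) discretization of the
  four-field Biot model in $d=2,3$ dimensions. For the usual penalty
  $\eta\simeq k^2$ we prove that the condition number is bounded
  independently of the mesh size, the polynomial degree $k$, and all
  model parameters. For $k\ge 2d$ the bound does not depend on the
  penalty either. All coefficients except the shear modulus may jump
  arbitrarily between cells. The preconditioner of Henr\'iquez, Lee,
  and Rhebergen [arXiv:2508.12991, 2025] was analyzed for fixed degree,
  fixed penalty, and constant coefficients. We show that its condition
  number grows at least like $k^3$ for nearly incompressible
  materials. Our proof rests on new polynomial liftings of the
  divergence and of the normal trace on a simplex.
\end{abstract}

\section{Introduction}
\label{s:introduction}

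Biot's model describes the flow of a fluid through a deformable porous
solid, such as soil, rock, or biological tissue \cite{coussy}. Its
coefficients differ by orders of magnitude from one application to the
next, and often from one layer of material to the next. High-order
discretizations add two further parameters, the polynomial degree and a
penalty that has to grow with it. Our aim is a preconditioner for a
hybridizable discontinuous Galerkin (HDG) method whose quality is
affected by none of these.

Most robust preconditioners for Biot's model are obtained by operator
preconditioning \cite{mardalwinther}, in which one looks for norms that
make the problem uniformly well-posed. The total pressure formulation
was treated in this way in \cite{lmw}, where the constant pressure mode
of a clamped body is also handled by a low-rank modification. A
formulation that includes the Darcy velocity was treated in
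\cite{boon}, and a hybridized three-field method in \cite{kraus}.

We consider the four-field HDG method of \cite{clr}. Its cell unknowns
can be eliminated locally, so the system to be preconditioned is one for
face unknowns. Henr\'iquez, Lee, and Rhebergen \cite{hlr} gave a
condition under which a robust preconditioner stays robust after this
elimination. In \cite{hlrbiot}, the work closest to ours, they verified
the condition for Biot's model and obtained a block-diagonal face
preconditioner $S_P$. The framework has since been extended to
time-dependent Stokes flow \cite{hlrstokes} and to the Stokes--Darcy
system \cite{hklr}. The analysis in \cite{hlrbiot} is for a fixed degree
$k$, a fixed penalty $\eta$, constant coefficients, and a bounded ratio
$\mu/\lambda$ of the Lam\'e parameters. Degree-uniform stability of
related Stokes discretizations is known on triangles \cite{ls,ap}. We
are not aware of a degree-uniform bound for a condensed HDG Biot system
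in either two or three dimensions.

In this paper we prove such a bound (\cref{thm:main}). The new
preconditioner has three diagonal blocks, of the same size and sparsity
as those of $S_P$, and a rank-one term if the body is clamped. Its
condition number is at most $C\eta/k^2$, where $C$ is independent of the
mesh size, $k$, $\eta$, and the model parameters. It is at most $C$ if
$k\ge 2d$, and also for every $k\ge1$ in the setting of \cite{hlrbiot}
on quasi-uniform meshes. No relation between $\mu$ and $\lambda$ is
needed, and all coefficients except $\mu$ may have arbitrary jumps. A
change of preconditioner is necessary: the condition number obtained
with $S_P$ is at least of order $\eta^2/k\ge k^3$ for nearly
incompressible materials (\cref{prop:lower}).

We do not use uniform well-posedness of the full system. As Rhebergen
and Wells \cite{rw} did for the Stokes equations at fixed degree, we
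keep the displacement block of the condensed operator and estimate the
remaining Schur complement directly. The main tool is
\cref{lem:local}, which shows that the part of a polynomial divergence
that a displacement cannot produce stably can be passed to the Darcy
velocity.

\Cref{s:biot,s:hdg} introduce the model and the HDG method.
Well-posedness and the liftings are the subject of \cref{s:wp}. The
preconditioner is defined, analyzed, and compared with $S_P$ in
\cref{s:precon}, and \cref{s:conclusions} concludes. The polynomial
constructions are in \cref{ap:local}.

\section{Biot's Consolidation Model}
\label{s:biot}

Let $\Omega\subset\mathbb{R}^d$, $d=2,3$, be a bounded connected
Lipschitz polytope. One backward Euler step for Biot's model consists of
finding the displacement $u$, total pressure $p_T$, scaled Darcy
velocity $z$, and fluid pressure $p$ such that, in $\Omega$,
\begin{equation}
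  \label{eq:biot}
  \begin{aligned}
    -\nabla\cdot\mu\varepsilon(u)+\nabla p_T&=f,
    &\qquad -\nabla\cdot u+\lambda^{-1}(\alpha p-p_T)&=0,\\
    c_0p+\alpha\lambda^{-1}(\alpha p-p_T)+\nabla\cdot z&=g,
    &\kappa^{-1}z+\nabla p&=0.
  \end{aligned}
\end{equation}
Here $\varepsilon(u)$ is the symmetric gradient, $\mu$ is twice the
shear modulus, $\lambda$ is the first Lam\'e parameter, $\alpha$ the
Biot--Willis coefficient, $c_0$ the storage coefficient, and $\kappa$
the permeability times the time step. We assume that $\mu>0$ is constant
and that $\lambda,\alpha,\kappa>0$ and $c_0\ge0$ are constant on each
cell of the mesh.

We impose $u=0$ on $\Gamma_u$ and $p=0$ on $\Gamma_p$, both nonempty
unions of boundary faces. The traction vanishes on
$\partial\Omega\setminus\Gamma_u$ and $z\cdot n$ vanishes on
$\partial\Omega\setminus\Gamma_p$. We call $\Gamma_u=\partial\Omega$ the
\emph{clamped case}. In \cite{hlrbiot}, $\Gamma_u=\Gamma_p=\partial\Omega$.

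\section{The Hybridizable Discontinuous Galerkin Discretization}
\label{s:hdg}

Let $\Th$ be a conforming, shape-regular simplicial mesh with cell
diameters $h_K$, and let $k\ge1$. The cell spaces $V_h$ and $Q_h$
consist of the functions that lie in $[\PP_k(K)]^d$ and $\PP_{k-1}(K)$,
respectively, on every cell $K$. The face spaces $\bar V_h$ and
$\bar Q_h$ consist of the functions that lie in $[\PP_k(F)]^d$ and
$\PP_k(F)$ on every face $F$, with $\bar v=0$ on $\Gamma_u$ for
$\bar v\in\bar V_h$. The functions in $\bar Q_h$ that vanish on
$\Gamma_p$ form $\bar Q_h^0$. Following \cite{hlrbiot}, we write
$\bs v=(v,\bar v)\in\bs V_h:=V_h\times\bar V_h$, and likewise
$\bs Q_h:=Q_h\times\bar Q_h$, $\bs Q_h^0:=Q_h\times\bar Q_h^0$, and
$\bs X_h:=\bs V_h\times\bs Q_h\times V_h\times\bs Q_h^0$.

Derivatives are taken cellwise, $(\cdot,\cdot)$ and $\norm{\cdot}$ refer
to $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle_{\partial\Th}$ is the
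sum of the $L^2(\partial K)$ inner products. Brackets without a
subscript are duality pairings. Define
\begin{align*}
  d_h(\bs u,\bs v)&:=\mu(\varepsilon(u),\varepsilon(v))
  +\mu\eta\langle h_K^{-1}(u-\bar u),v-\bar v\rangle_{\partial\Th}
  -\mu\langle\varepsilon(u)n,v-\bar v\rangle_{\partial\Th}
  -\mu\langle\varepsilon(v)n,u-\bar u\rangle_{\partial\Th},\\
  b_h(\bs v,\bs q)&:=-(q,\nabla\cdot v)
  +\langle\bar q,(v-\bar v)\cdot n\rangle_{\partial\Th}.
\end{align*}
The discrete gradient $G\bs q\in V_h$ is given by
$(G\bs q,w)=b_h((w,0),\bs q)$ for all $w\in V_h$. For
$\bs x=(\bs u,\bs p_T,z,\bs p)$ and $\bs y=(\bs v,\bs q_T,w,\bs q)$ in
$\bs X_h$ let
\begin{equation}
  \label{eq:ah}
  \begin{split}
    a_h(\bs x,\bs y):={}&d_h(\bs u,\bs v)+b_h(\bs v,\bs p_T)+b_h(\bs u,\bs q_T)
    +(\kappa^{-1}z,w)+(G\bs p,w)+(G\bs q,z)\\
    &-(c_0p,q)-(\lambda^{-1}(\alpha p-p_T),\alpha q-q_T).
  \end{split}
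\end{equation}
The HDG method \cite{clr} seeks $\bs x\in\bs X_h$ with
$a_h(\bs x,\bs y)=(f,v)-(g,q)$ for all $\bs y\in\bs X_h$. In the clamped
case $\bar v$ drops out of $b_h$, and \cref{eq:ah} is the form used in
\cite{hlrbiot}.

\section{Well-Posedness and Uniform Liftings}
\label{s:wp}

\subsection{Norms and Well-Posedness}

On $\bs V_h$ we use the norm
\begin{equation*}
  \tnorm{\bs v}_v^2:=\mu\norm{\varepsilon(v)}^2
  +\mu\eta\norm{h_K^{-1/2}(v-\bar v)}_{\partial\Th}^2 .
\end{equation*}
We assume throughout that $\eta\ge k^2$ and that, for some
$c_d\in(0,1]$,
\begin{equation}
  \label{eq:coercive}
  d_h(\bs v,\bs v)\ge c_d\tnorm{\bs v}_v^2\qquad\forall\bs v\in\bs V_h .
\end{equation}
A constant is \emph{uniform} if it depends only on $\Omega$, $\Gamma_u$,
the shape regularity of $\Th$, and $c_d$. In particular, it does not
depend on $k$ or $\eta$. We write $\lesssim$ for an inequality with a
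uniform constant. By the trace inequality \cite{wh}
\begin{equation}
  \label{eq:trace}
  \norm{q}_{\partial K}\lesssim k\,h_K^{-1/2}\norm{q}_K\qquad\forall q\in\PP_k(K),
\end{equation}
we have $d_h(\bs v,\bs v)\lesssim\tnorm{\bs v}_v^2$, and
\cref{eq:coercive} holds with $c_d=1/2$ once $\eta/k^2$ exceeds a
constant determined by the shape regularity.

We will often use the following property of the Brezzi--Douglas--Marini
(BDM) element \cite[Section 2.3]{bbf}. Let $\mathcal R_k(\partial K)$ be
the space of facewise polynomials of degree at most $k$. Then
$v\mapsto(\nabla\cdot v,v\cdot n)$ maps $[\PP_k(K)]^d$ onto the pairs in
$\PP_{k-1}(K)\times\mathcal R_k(\partial K)$ whose two components have
equal integrals. Consequently, $G\bs q=0$ on $K$ if and only if $q$ and
$\bar q$ equal the same constant on $K$ and $\partial K$. In particular,
$G$ is injective on $\bs Q_h^0$.

Let $A$ be the operator of $a_h$, and let $A_{11}$ be its restriction to
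trial and test functions with zero face components. With
$\bs x^-:=(\bs u,-\bs p_T,z,-\bs p)$ we have
\begin{equation}
  \label{eq:N}
  \mathcal N(\bs x):=a_h(\bs x,\bs x^-)
  =d_h(\bs u,\bs u)+\norm{\lambda^{-1/2}(\alpha p-p_T)}^2
  +\norm{\kappa^{-1/2}z}^2+\norm{c_0^{1/2}p}^2 .
\end{equation}

\begin{lemma}[Well-posedness]
  \label{lem:wp}
  The operators $A$ and $A_{11}$ are invertible.
\end{lemma}
\begin{proof}
  An element of either kernel has $\mathcal N(\bs x)=0$, so $\bs u=0$,
  $z=0$, and $p_T=\alpha p$. Testing with $w$ gives $G\bs p=0$, so
  $\bs p=0$ and $p_T=0$. Testing with $(v,0)$ then gives $\bar p_T=0$.
\end{proof}

\subsection{Liftings of the Divergence}

Let $a_i$ and $\xi_i$, $0\le i\le d$, be the vertices and barycentric
coordinates of a cell $K$. If $k\ge2d$, let $\beta_K$ be the multiple of
$\xi_0\cdots\xi_d$ with mean value one. If $k<2d$, let $\beta_K:=1$. The
mean value of a function $\theta$ on $K$ is denoted by $m_K(\theta)$.
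The following result is proven in \cref{ap:local}.

\begin{lemma}[Local liftings]
  \label{lem:local}
  Let $K\in\Th$.
  \begin{enumerate}
  \item[(a)] For every $w\in[\PP_k(K)]^d$ there exist
    $v,z\in[\PP_k(K)]^d$ with $v=0$ and $z\cdot n=0$ on $\partial K$
    such that
    \begin{equation*}
      \nabla\cdot(w-v-z)=m_K(\nabla\cdot w)\beta_K,\qquad
      \norm{\nabla v}_K\lesssim\norm{\nabla\cdot w}_K,\qquad
      \norm{z}_K\lesssim\norm{w}_K .
    \end{equation*}
  \item[(b)] For every $g\in\mathcal R_k(\partial K)$ there exists
    $v\in[\PP_k(K)]^d$ such that $v\cdot n=g$, $\nabla\cdot v$ is a
    multiple of $\beta_K$, and
    \begin{equation*}
      \norm{v}_{\partial K}+k^{-1}h_K^{1/2}\norm{\nabla v}_K
      \lesssim\norm{g}_{\partial K}.
    \end{equation*}
  \end{enumerate}
\end{lemma}

The remaining liftings have fixed degree. They use the vertex, edge, and
face corrections familiar from Scott--Vogelius theory
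\cite{vogelius,gs,neilan}. A \emph{ridge} is a vertex if $d=2$ and an
edge if $d=3$.

\begin{lemma}
  \label{lem:algebraic}
  Let $l\ge d+1$. If $\theta\in\PP_{l-1}(K)$ has mean zero and vanishes
  on the ridges of $K$, then $\theta=\nabla\cdot v$ for some
  $v\in[\PP_l(K)\cap H_0^1(K)]^d$.
\end{lemma}
\begin{proof}
  The polynomials in $\PP_{l-1}(K)$ that vanish on the ridges are
  spanned by the monomials $\xi^{\gamma-e_i}$ with $|\gamma|=l$ and all
  $\gamma_j\ge1$. For such $\gamma$,
  \begin{equation*}
    \nabla\cdot\bigl((a_i-a_j)\xi^\gamma\bigr)
    =\gamma_i\xi^{\gamma-e_i}-\gamma_j\xi^{\gamma-e_j}.
  \end{equation*}
  Any two such multi-indices are connected by steps
  $\gamma\to\gamma-e_i+e_j$, and the two ends of a step share the
  monomial $\xi^{\gamma-e_i}$. These divergences therefore span a
  subspace of codimension at most one. They all have mean zero, so this
  subspace contains $\theta$.
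\end{proof}

\begin{lemma}[Global lifting]
  \label{lem:global}
  Let $\vartheta$ be cellwise constant, with mean zero in the clamped
  case. There exists $\bs v\in\bs V_h$ such that $(v-\bar v)\cdot n=0$
  and $\nabla\cdot v=\vartheta\beta_K$ on every cell, and
  \begin{equation*}
    \tnorm{\bs v}_v^2\lesssim\mu\norm{\vartheta}^2\quad\text{if }k\ge2d,
    \qquad
    \tnorm{\bs v}_v^2\lesssim\eta\mu\norm{\vartheta}^2\quad\text{if }k<2d .
  \end{equation*}
\end{lemma}
\begin{proof}
  Take $W\in[H^1(\Omega)]^d$ with $W=0$ on $\Gamma_u$,
  $\nabla\cdot W=\vartheta$, and $\norm{W}_{H^1}\lesssim\norm{\vartheta}$.
  If $k<2d$, let $v$ be the lowest-order BDM interpolant of $W$ and
  $\bar v$ the facewise $L^2$ projection of $W$ onto linear functions.

  Now let $k\ge2d$. We construct a continuous $v$ of degree $2d$ and
  take its trace as $\bar v$. Let $I_hW$ be the piecewise linear
  Scott--Zhang interpolant \cite{sz}, which vanishes on $\Gamma_u$, and
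  let $c_a$ be its value at a vertex $a$. If $d=3$, associate with each
  edge $[a,b]$ the polynomial
  \begin{equation*}
    p_{ab}(x):=c_a+\chi(s)(c_b-c_a)
    -\tfrac12\chi'(s)\,\bigl(\nabla s\cdot(c_b-c_a)\bigr)\bigl(x-a-s(b-a)\bigr),
  \end{equation*}
  where $s=(x-a)\cdot(b-a)/|b-a|^2$ and $\chi(s)=10s^3-15s^4+6s^5$. It
  is divergence-free, and it equals $c_a+O(|x-a|^3)$ near $a$ and
  $c_b+O(|x-b|^3)$ near $b$.

  Define a continuous $v'$ by its Bernstein--B\'ezier coefficients of
  degree $2d$. Each domain point receives the value $c_a$ of a vertex
  $a$ of largest exponent, with one exception. If $d=3$, no exponent
  exceeds $3$, and the exponents of two vertices $a,b$ add up to at
  least $5$, it receives the coefficient of $p_{ab}$. This pair is
  unique. A coefficient of $p_{ab}$ whose exponent at $a$ is at least
  $4$ equals $c_a$, and similarly at $b$. So if $d=3$, then $v'$ and
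  $p_{ab}$ share all coefficients whose exponents at $a$ and $b$ add up
  to at least $5$, which gives $\nabla v'=\nabla p_{ab}$ on $[a,b]$. If
  $d=2$, then $\nabla v'=0$ at the vertices. In both cases
  $\nabla\cdot v'$ vanishes on all ridges, $v'=0$ on $\Gamma_u$, and
  $|v'-I_hW|\lesssim h_K|\nabla I_hW|$ on each cell.

  For each face $F\not\subset\Gamma_u$, add a multiple of
  $n_F\prod_{a\in F}\xi_a^2$ so that the flux through $F$ equals that of
  $W$. The gradients of these bubbles vanish on the ridges. By the
  approximation properties of $I_h$, the result $v''$ satisfies
  $\norm{\nabla v''}\lesssim\norm{\vartheta}$. Finally, remove
  $\nabla\cdot v''-\vartheta\beta_K$ on each cell by
  \cref{lem:algebraic} with $l=2d$. This correction is bounded by
  scaling, since its degree is fixed.
\end{proof}

\section{Preconditioning}
\label{s:precon}

\subsection{The Statically Condensed Problem}

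Split $\bs x$ into its cell part and its face part
$\bar x=(\bar u,\bar\pi)$, where
$\bar\pi=(\bar p_T,\bar p)\in\bar\Pi_h:=\bar Q_h\times\bar Q_h^0$. By
\cref{lem:wp} the cell part can be eliminated, which leaves the
invertible operator
\begin{equation*}
  S_A:=A_{22}-A_{21}A_{11}^{-1}A_{21}^T
  =\begin{bmatrix}\bar A&\bar B^T\\ \bar B&-\bar C\end{bmatrix}
  \qquad\text{on }\bar V_h\times\bar\Pi_h .
\end{equation*}
We call $\bs x=(-A_{11}^{-1}A_{21}^T\bar x,\bar x)$ the \emph{extension}
of $\bar x$. It satisfies
\begin{equation}
  \label{eq:extension}
  a_h(\bs x,\bs y)=\langle S_A\bar x,\bar y\rangle\qquad\forall\bs y\in\bs X_h .
\end{equation}
Testing with $q_T$, with $q$, and with $\bs x^-$ gives
\begin{equation}
  \label{eq:cell}
  \lambda\nabla\cdot u=\alpha p-p_T,\qquad
  \alpha\nabla\cdot u+\nabla\cdot z=-c_0p,\qquad
  \mathcal N(\bs x)=\langle\bar A\bar u,\bar u\rangle+\langle\bar C\bar\pi,\bar\pi\rangle .
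\end{equation}
Hence $\bar A$ is positive definite and $\bar C$ is positive
semidefinite. Since $S_A$ is invertible,
$\bar S:=\bar C+\bar B\bar A^{-1}\bar B^T$ is positive definite.

\subsection{The Preconditioner}

Put $\omega:=(\lambda+\mu)^{-1}$. We require a face mass operator $M_T$
on $\bar Q_h$ and a reaction--diffusion form $r_h$ on $\bs Q_h^0$:
\begin{align*}
  \langle M_T\bar p_T,\bar q_T\rangle
  &:=(\mu\eta)^{-1}\langle h_K\bar p_T,\bar q_T\rangle_{\partial\Th},\\
  r_h(\bs p,\bs q)&:=(\kappa G\bs p,G\bs q)+((c_0+\alpha^2\omega)p,q).
\end{align*}
Let $S_R$ be the Schur complement of $r_h$ on $\bar Q_h^0$. It is the
condensed operator of the hybridized BDM method for
$-\nabla\cdot\kappa\nabla p+(c_0+\alpha^2\omega)p$. In the clamped case
we also need the solution $\bs\phi\in\bs Q_h^0$ of
$r_h(\bs\phi,\bs q)=(\alpha\omega,q)$ for all $\bs q\in\bs Q_h^0$, and
\begin{equation*}
  \bar e:=(1,\bar\phi)\in\bar\Pi_h,\qquad
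  \sigma:=\norm{\kappa^{1/2}G\bs\phi}^2+\norm{c_0^{1/2}\phi}^2
  +\norm{\omega^{1/2}(1-\alpha\phi)}^2>0 .
\end{equation*}
For $\ell=(\ell_T,\ell_p)\in\bar\Pi_h^*$ define
\begin{equation}
  \label{eq:prec}
  \bar M^{-1}\ell:=(M_T^{-1}\ell_T,\,S_R^{-1}\ell_p)+\sigma^{-1}\ell(\bar e)\,\bar e,
  \qquad
  \bar P:=\diag(\bar A,\bar M),
\end{equation}
where the rank-one term is omitted if $\Gamma_u\ne\partial\Omega$. The
operators $\bar A$, $M_T$, and $S_R$ are assembled cell by cell. The
rank-one term costs one additional solve with $S_R$ during setup.

\subsection{Two Minimum Principles}

Both $\bar S^{-1}$ and $\bar M^{-1}$ can be described by constrained
minimization. We call $(\bs v,w,r)\in\bs V_h\times V_h\times Q_h$
\emph{admissible} for $\ell\in\bar\Pi_h^*$ if
\begin{subequations}
  \label{eq:adm}
  \begin{align}
    \label{eq:adm1}
    \langle\bar q_T,(v-\bar v)\cdot n\rangle_{\partial\Th}&=\ell_T(\bar q_T)
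    &&\forall\bar q_T\in\bar Q_h,\\
    \label{eq:adm2}
    \langle\bar q,w\cdot n\rangle_{\partial\Th}&=\ell_p(\bar q)
    &&\forall\bar q\in\bar Q_h^0,\\
    \label{eq:adm3}
    \alpha\nabla\cdot v+\nabla\cdot w&=c_0^{1/2}r.
  \end{align}
\end{subequations}

\begin{lemma}
  \label{lem:minS}
  The number $\langle\ell,\bar S^{-1}\ell\rangle$ is the minimum, over
  all admissible triples, of
  \begin{equation*}
    J(\bs v,w,r):=d_h(\bs v,\bs v)+\norm{\lambda^{1/2}\nabla\cdot v}^2
    +\norm{\kappa^{-1/2}w}^2+\norm{r}^2 .
  \end{equation*}
\end{lemma}
\begin{proof}
  Let $\bar\pi=-\bar S^{-1}\ell$ and
  $\bar u=-\bar A^{-1}\bar B^T\bar\pi$, so that $S_A\bar x=(0,\ell)$.
  Let $\bs x$ be the extension of $\bar x$ and put $r_*=-c_0^{1/2}p$. By
  \cref{eq:extension,eq:cell}, $(\bs u,z,r_*)$ is admissible and
  $J(\bs u,z,r_*)=\mathcal N(\bs x)=\langle\ell,\bar S^{-1}\ell\rangle$.
  For any admissible triple, take $\bs y=(\bs v,0,w,0)$ in
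  \cref{eq:extension} and use \cref{eq:adm,eq:cell} to find
  \begin{equation*}
    \langle\ell,\bar S^{-1}\ell\rangle=-\ell(\bar\pi)
    =d_h(\bs u,\bs v)+(\lambda\nabla\cdot u,\nabla\cdot v)+(\kappa^{-1}z,w)+(r_*,r).
  \end{equation*}
  The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}
  \label{lem:minM}
  We have
  \begin{equation}
    \label{eq:minM}
    \langle\ell,\bar M^{-1}\ell\rangle=\langle\ell_T,M_T^{-1}\ell_T\rangle
    +\min\bigl(\norm{\omega^{-1/2}\theta}^2+\norm{\kappa^{-1/2}w}^2+\norm{r}^2\bigr).
  \end{equation}
  The minimum is over all $(\theta,w,r)\in Q_h\times V_h\times Q_h$ that
  satisfy \cref{eq:adm2}, $\alpha\theta+\nabla\cdot w=c_0^{1/2}r$, and,
  in the clamped case, $(\theta,1)=\ell_T(1)$.
\end{lemma}
\begin{proof}
  In the clamped case the constraints state that, for all
  $(\bs q,c)\in\bs Q_h^0\times\mathbb R$,
  \begin{equation*}
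    (\theta,c-\alpha q)+(w,G\bs q)+(r,c_0^{1/2}q)=\ell_p(\bar q)+c\,\ell_T(1).
  \end{equation*}
  By duality, the minimum is the supremum of
  $(\ell_p(\bar q)+c\,\ell_T(1))^2$ divided by
  \begin{equation*}
    \norm{\omega^{1/2}(c-\alpha q)}^2+\norm{\kappa^{1/2}G\bs q}^2+\norm{c_0^{1/2}q}^2
    =r_h(\bs q-c\bs\phi,\bs q-c\bs\phi)+\sigma c^2 .
  \end{equation*}
  Replacing $\bs q$ by $\bs q+c\bs\phi$ shows that this supremum is
  $\langle\ell_p,S_R^{-1}\ell_p\rangle+\sigma^{-1}\ell(\bar e)^2$. If
  $\Gamma_u\neq\partial\Omega$, the same argument applies with $c=0$.
\end{proof}

\subsection{$\bar P$ is a Robust Preconditioner}

We are now in a position to state and prove the main theorem. Set
$c_\eta:=1$ in either of the following situations, and $c_\eta:=\eta$
otherwise:
\begin{enumerate}
\item[(i)] $k\ge2d$;
\item[(ii)] $\Gamma_u=\partial\Omega$, the coefficients are constant,
  and the mesh is quasi-uniform.
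\end{enumerate}
If we rely on (ii), uniform constants may also depend on the
quasi-uniformity constant.

\begin{theorem}
  \label{thm:main}
  Let $d\in\{2,3\}$, $k\ge1$, and $\eta\ge k^2$, and assume
  \cref{eq:coercive}. There is a uniform constant $c_s\in(0,1]$ such
  that
  \begin{equation}
    \label{eq:equiv}
    \frac{c_s}{c_\eta}\,\bar M\le\bar S\le\frac{d}{c_d}\,\bar M ,
  \end{equation}
  and all eigenvalues of $\bar P^{-1}S_A$ lie in
  \begin{equation}
    \label{eq:spectrum}
    \Bigl[-\frac{d}{c_d},\,-\frac{c_s}{2c_\eta}\Bigr]\cup
    \Bigl[1,\,1+\sqrt{d/c_d}\,\Bigr].
  \end{equation}
  In particular, the condition number of $\bar P^{-1}S_A$ is always
  $\lesssim\eta/k^2$, and it is $\lesssim1$ under (i) or (ii).
\end{theorem}
\begin{proof}
  Fix $\ell\in\bar\Pi_h^*$ and write
  $E:=\langle\ell,\bar M^{-1}\ell\rangle$.

  \textbf{Step 1: the upper bound.} Let $(\bs v,w,r)$ be admissible.
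  Then $(\nabla\cdot v,w,r)$ satisfies the constraints of
  \cref{lem:minM}. Moreover,
  $\mu\norm{\nabla\cdot v}^2\le d\mu\norm{\varepsilon(v)}^2$, and
  \cref{eq:adm1} gives
  $\langle\ell_T,M_T^{-1}\ell_T\rangle
  \le\mu\eta\norm{h_K^{-1/2}(v-\bar v)}_{\partial\Th}^2$. Hence
  $E\le(d/c_d)J(\bs v,w,r)$. By \cref{lem:minS},
  $\bar M^{-1}\le(d/c_d)\bar S^{-1}$.

  \textbf{Step 2: the face data and the cell means.} For the lower bound
  it suffices to find an admissible triple $(\bs v,w',r')$ with
  $J\lesssim c_\eta E$. Let $(\theta,w,r)$ be the minimizer in
  \cref{eq:minM}, and put $g:=(\mu\eta)^{-1}h_KM_T^{-1}\ell_T$ on each
  $\partial K$. Then
  \begin{equation*}
    \ell_T(\bar q_T)=\langle g,\bar q_T\rangle_{\partial\Th},\qquad
    \mu\eta\norm{h_K^{-1/2}g}_{\partial\Th}^2
    =\langle\ell_T,M_T^{-1}\ell_T\rangle\le E .
  \end{equation*}
  Let $v_1$ be given on each cell by \cref{lem:local}(b). It satisfies
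  $\nabla\cdot v_1=g_K\beta_K$ with $g_K:=|K|^{-1}\int_{\partial K}g$.
  Since $\eta\ge k^2$,
  \begin{equation*}
    \tnorm{(v_1,0)}_v^2\lesssim E,\qquad
    \mu\eta\sum_K|K|g_K^2\lesssim E .
  \end{equation*}
  Let $\bs v_2$ be given by \cref{lem:global} for
  $\vartheta|_K=m_K(\theta)-g_K$. In the clamped case $\vartheta$ has
  mean zero because $(\theta,1)=\ell_T(1)$. Then $(v_1,0)+\bs v_2$
  satisfies \cref{eq:adm1}, and its divergence on $K$ is
  $m_K(\theta)\beta_K$. Also $\tnorm{\bs v_2}_v^2\lesssim E$ if
  $k\ge2d$, and $\tnorm{\bs v_2}_v^2\lesssim\eta E$ if $k<2d$.

  \textbf{Step 3: the mass balance.} We restore \cref{eq:adm3} cell by
  cell. If $\alpha^2\omega\le c_0$ on $K$, set
  \begin{equation*}
    v_3:=0,\qquad w':=w,\qquad
    r':=r+\alpha c_0^{-1/2}\bigl(m_K(\theta)\beta_K-\theta\bigr),
  \end{equation*}
  so that $\norm{r'}_K\lesssim\norm{r}_K+\norm{\omega^{-1/2}\theta}_K$.
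  If instead $\alpha^2\omega>c_0$ on $K$, let
  \begin{equation}
    \label{eq:psi}
    \psi:=-\alpha^{-1}\nabla\cdot w=\theta-\alpha^{-1}c_0^{1/2}r,
    \qquad\text{so that}\qquad
    \norm{\omega^{-1/2}\psi}_K\le\norm{\omega^{-1/2}\theta}_K+\norm{r}_K .
  \end{equation}
  \Cref{lem:local}(a), applied to $-w/\alpha$, provides $v_3$ and $z$
  with $\nabla\cdot(v_3+z)=\psi-m_K(\psi)\beta_K$,
  $\norm{\nabla v_3}_K\lesssim\norm{\psi}_K$, and
  $\alpha\norm{z}_K\lesssim\norm{w}_K$. Set $w':=w+\alpha z$ and
  $r':=m_K(r)\beta_K$. Then
  \begin{equation*}
    \alpha\bigl(m_K(\theta)\beta_K+\nabla\cdot v_3\bigr)+\nabla\cdot w'
    =\alpha\,m_K(\theta-\psi)\beta_K=c_0^{1/2}r' .
  \end{equation*}
  Since $v_3=0$ and $w'\cdot n=w\cdot n$ on every $\partial K$, the
  triple $(\bs v,w',r')$ with $\bs v:=(v_1+v_3,0)+\bs v_2$ is
  admissible. On every cell,
  \begin{equation*}
    \omega^{-1}\bigl(\norm{\nabla\cdot v}_K^2+\norm{\nabla v_3}_K^2\bigr)
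    +\kappa^{-1}\norm{w'}_K^2+\norm{r'}_K^2
    \lesssim\omega^{-1}\norm{\theta}_K^2+\kappa^{-1}\norm{w}_K^2+\norm{r}_K^2 .
  \end{equation*}
  Summing and using Step 2, we obtain $J\lesssim E$ if $k\ge2d$ and
  $J\lesssim\eta E$ if $k<2d$.

  \textbf{Step 4: situation (ii) with $k<2d$.} Let $m_\Omega$ denote the
  mean value over $\Omega$. In Step 2 use
  $\vartheta|_K=m_\Omega(\theta)-g_K$ instead. As
  $|\Omega|m_\Omega(\theta)=\sum_K|K|g_K$, we have
  $\eta\mu\norm{\vartheta}^2\lesssim E$. Therefore
  $\tnorm{\bs v_2}_v^2\lesssim E$ and
  $\nabla\cdot(v_1+v_2)=m_\Omega(\theta)$. If $\alpha^2\omega\le c_0$,
  conclude as in Step 3 with $m_\Omega(\theta)$ in place of
  $m_K(\theta)\beta_K$.

  Otherwise, define $\psi$ by \cref{eq:psi} and take
  $W\in[H_0^1(\Omega)]^d$ with $\nabla\cdot W=\psi-m_\Omega(\psi)$ and
  $\norm{\nabla W}\lesssim\norm{\psi}$. Let $\bs v_3$ consist of $I_hW$
  and its trace. Let $z$ be the BDM interpolant of degree $k$ of
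  $W-I_hW$. Then $\nabla\cdot(v_3+z)=\psi-m_\Omega(\psi)$, the normal
  component of $z$ is continuous and vanishes on $\partial\Omega$, and
  $\tnorm{\bs v_3}_v^2+\lambda\norm{\nabla\cdot v_3}^2
  \lesssim\omega^{-1}\norm{\psi}^2\lesssim E$. With $h=\max_Kh_K$, an
  inverse inequality for the bounded degree $k$ gives
  $\alpha\norm{z}\lesssim h\norm{\nabla\cdot w}\lesssim\norm{w}$. The
  triple $((v_1,0)+\bs v_2+\bs v_3,\,w+\alpha z,\,m_\Omega(r))$ is thus
  admissible with $J\lesssim E$. This proves \cref{eq:equiv}.

  \textbf{Step 5: the spectrum.} The argument is classical
  \cite{sw}. Let $\zeta\ne1$ be an eigenvalue with eigenvector
  $(\bar u,\bar\pi)$. Then $(\zeta-1)\bar A\bar u=\bar B^T\bar\pi$, so
  $\bar\pi\neq0$. Normalize $\langle\bar M\bar\pi,\bar\pi\rangle=1$, and
  put $b=\langle\bar B\bar A^{-1}\bar B^T\bar\pi,\bar\pi\rangle\ge0$ and
  $c=\langle\bar C\bar\pi,\bar\pi\rangle\ge0$. We obtain
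  \begin{equation*}
    \zeta=\frac{b}{\zeta-1}-c,\qquad
    \frac{c_s}{c_\eta}\le b+c\le\frac{d}{c_d}.
  \end{equation*}
  This excludes $0\le\zeta<1$. If $\zeta>1$, then $(\zeta-1)^2\le b$. If
  $\zeta<0$, then $(b+c)/(1+|\zeta|)\le|\zeta|\le b+c$. This gives
  \cref{eq:spectrum}. Finally, $c_\eta=\eta$ only if $k<2d$, so
  $c_\eta\le4d^2\eta/k^2$ in all cases.
\end{proof}

By the min--max principle, the three blocks may be replaced by
spectrally equivalent operators, at the cost of the equivalence
constants. If $k\ge2d$, the face displacements constructed above are
continuous. The theorem then also holds for the EDG-HDG variant of
\cite{clr,hlrbiot}.

\begin{remark}
  \label{rem:sharp}
  The factor $c_\eta$ in \cref{eq:equiv} cannot be dropped in general.
  Take $d=2$, $k=1$, $\Gamma_u=\partial\Omega$, and a fixed mesh without
  interior vertices. Let $K_\pm$ be non-adjacent cells with boundary
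  faces $F_\pm$ and no face in $\Gamma_p$. Let $\mu=\lambda=\alpha=1$,
  $c_0=0$, $\kappa=1$ on $K_\pm$, and $\kappa=1/\eta$ elsewhere. Let
  $\ell_T=0$, and let $\ell_p(\bar q)$ be the mean of $\bar q$ on $F_+$
  minus its mean on $F_-$. A field $w$ supported in $K_+\cup K_-$ in
  \cref{eq:minM} shows that $\langle\ell,\bar M^{-1}\ell\rangle=O(1)$ as
  $\eta\to\infty$.

  On this mesh $\norm{v-\bar v}_{\partial\Th}$ is a norm on $\bs V_h$.
  So for an admissible triple, both $\nabla\cdot w=-\nabla\cdot v$ and
  the flux of $w$ from $K_+$ into its neighbours are
  $O((J/\eta)^{1/2})$. As the flux through $F_+$ is one,
  $\langle\ell,\bar S^{-1}\ell\rangle$ is at least of order $\eta$.
\end{remark}

\subsection{Comparison with the Preconditioner $S_P$}

The preconditioner of \cite{hlrbiot} is
$S_P=\diag(S_{P^u},M_T,S_{P^p})$. Here $S_{P^u}$ and $S_{P^p}$ are the
Schur complements, on $\bar V_h$ and $\bar Q_h^0$, of
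$\tnorm{\bs v}_v^2$ and
\begin{equation*}
  \tnorm{\bs q}_q^2:=\norm{(c_0+\alpha^2\lambda^{-1})^{1/2}q}^2
  +\norm{\kappa^{1/2}\nabla q}^2
  +\eta\norm{\kappa^{1/2}h_K^{-1/2}(q-\bar q)}_{\partial\Th}^2 .
\end{equation*}
For fixed $k$ and $\eta$, \cref{thm:main} yields robustness of $S_P$,
up to the rank-one term, under our weaker assumptions on the
coefficients.

\begin{corollary}
  \label{cor:fixed}
  Replace $\lambda$ by $\lambda+\mu$ in $\tnorm{\cdot}_q$, which is
  immaterial if $\mu/\lambda$ is bounded. In the clamped case, add the
  rank-one term of \cref{eq:prec} to $S_P^{-1}$. The resulting
  preconditioner gives a condition number bounded in terms of $k$,
  $\eta$, and uniform constants only.
\end{corollary}
\begin{proof}
  We compare the blocks, with constants that may depend on $k$ and
  $\eta$. On each cell, $\norm{G\bs q}_K^2$ and
  $\norm{\nabla q}_K^2+h_K^{-1}\norm{q-\bar q}_{\partial K}^2$ have the
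  same kernel, so they are equivalent by scaling. Hence $S_R$ is
  equivalent to $S_{P^p}$. By \cref{eq:cell}, $\bar A\ge c_dS_{P^u}$.

  Conversely, let $(v,\bar u)$ minimize $\tnorm{\cdot}_v$ for given
  $\bar u$. Subtracting a cellwise polynomial right inverse of the
  divergence from $v$ gives $\bs v'=(v',\bar u)$ with
  $\nabla\cdot v'=0$ and $\tnorm{\bs v'}_v\le C\tnorm{(v,\bar u)}_v$.
  For the extension of $(\bar u,0)$, \cref{eq:extension,eq:cell} give
  \begin{equation*}
    \langle\bar A\bar u,\bar u\rangle=d_h(\bs u,\bs v')
    \le\langle\bar A\bar u,\bar u\rangle^{1/2}d_h(\bs v',\bs v')^{1/2}.
  \end{equation*}
  Thus $\bar A\le CS_{P^u}$.
\end{proof}

The next result shows that each of the three differences between $S_P$
and $\bar P$ addresses an actual loss of robustness.

\begin{proposition}
  \label{prop:lower}
  Let $\Gamma_u=\Gamma_p=\partial\Omega$, let the coefficients be
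  constant, and let $\lambda\ge\mu\eta$. Suppose the mesh has $N_v\ge1$
  interior vertices and $N_f$ interior faces. There are uniform
  constants $c,C>0$ such that $S_P^{-1}S_A$ has
  \begin{enumerate}
  \item[(a)] at least $cN_v$ eigenvalues in $[c\eta,\infty)$;
  \item[(b)] at least $N_f$ eigenvalues in $[-Ck/\eta,0)$;
  \item[(c)] an eigenvalue in $[-\mu\eta/\lambda,0)$.
  \end{enumerate}
  In particular, its condition number is $\gtrsim\eta^2/k\ge k^3$.
\end{proposition}
\begin{proof}
  (a) Let $\bar u$ be the trace of a continuous piecewise linear field
  $\varphi$ that vanishes on $\partial\Omega$, and let $\bs x$ be the
  extension of $(\bar u,0)$. From
  $|K|\nabla\cdot\varphi=\int_K\nabla\cdot u-\int_{\partial K}(u-\bar u)\cdot n$
  and \cref{eq:cell},
  \begin{equation*}
    \mu\eta\norm{\nabla\cdot\varphi}^2
    \lesssim\lambda\norm{\nabla\cdot u}^2+\tnorm{\bs u}_v^2
    \lesssim\langle\bar A\bar u,\bar u\rangle,
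    \qquad
    \langle S_{P^u}\bar u,\bar u\rangle\le\mu\norm{\nabla\varphi}^2 .
  \end{equation*}
  Select at least $cN_v$ interior vertices, no two in the same cell.
  Multiply each of their hat functions by a coordinate vector chosen so
  that $\norm{\nabla\varphi}^2\le d\norm{\nabla\cdot\varphi}^2$. On the
  span of these fields the Rayleigh quotient is $\gtrsim\eta$.

  For (b) and (c), note that $S_A\ge-\diag(0,\bar S)$ and that $S_A$ has
  exactly $\dim\bar V_h$ positive eigenvalues. So if
  $\bar S\le\epsilon\diag(M_T,S_{P^p})$ on a subspace of $\bar\Pi_h$ of
  dimension $j$, the min--max principle yields $j$ eigenvalues in
  $[-\epsilon,0)$.

  (b) We use the top-degree face modes, as in \cite{sl}. Let $\bar p$ be
  orthogonal to $\PP_{k-1}(F)$ on every face. Then
  $\langle S_{P^p}\bar p,\bar p\rangle
  \ge\kappa\eta\norm{h_K^{-1/2}\bar p}_{\partial\Th}^2$. The pairing
  $\langle\bar p,w\cdot n\rangle_{\partial K}$ depends only on the
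  component $w'$ of $w$ that is orthogonal to $[\PP_{k-1}(K)]^d$. Let
  $a$ be the vertex opposite a face $F$. Since
  $(x-a)\cdot\nabla w'-kw'$ has degree less than $k$, the divergence
  theorem for $(x-a)|w'|^2$ gives
  $\operatorname{dist}(a,\operatorname{aff}F)\norm{w'}_F^2=(2k+d)\norm{w'}_K^2$.
  Using \cref{eq:equiv} and $\bar M\le\diag(M_T,S_R)$, we find for
  $\bar\pi=(0,\bar p)$ that
  \begin{equation*}
    \langle\bar S\bar\pi,\bar\pi\rangle\lesssim\kappa\norm{G(0,\bar p)}^2
    \lesssim\kappa k\norm{h_K^{-1/2}\bar p}_{\partial\Th}^2 .
  \end{equation*}

  (c) Let $\bar\pi=(1,0)$. For every $\ell$ and every admissible triple,
  $\ell(\bar\pi)^2=(\nabla\cdot v,1)^2\le|\Omega|\lambda^{-1}J$. Hence
  $\langle\bar S\bar\pi,\bar\pi\rangle\le|\Omega|/\lambda$ by
  \cref{lem:minS}, whereas $\langle M_T1,1\rangle\ge|\Omega|/(\mu\eta)$.
\end{proof}

\begin{remark}
  By (c), the condition number of $S_P^{-1}S_A$ is unbounded as
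  $\lambda\to\infty$, even for fixed $k$ and $\eta$. The reason is that,
  in the clamped case, the total pressure inf-sup condition used in
  \cite[Section 4.2]{hlrbiot} holds only modulo constants.
  \Cref{cor:fixed} shows that a rank-one term repairs this. It is
  therefore consistent with the bounded iteration counts reported there
  for $k=2$.
\end{remark}

\section{Conclusions}
\label{s:conclusions}

We have given a preconditioner for the condensed four-field HDG
discretization of Biot's model that is robust in the mesh size, the
polynomial degree, and the model parameters, in two and three
dimensions. It is also robust in the penalty if $k\ge2d$, or if the body
is clamped, the coefficients are constant, and the mesh is
quasi-uniform. We do not know whether the threshold $2d$ is the smallest
possible, although by \cref{rem:sharp} some restriction is needed. Jumps
in $\mu$ are not covered. The results are purely analytical and assume
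exact or spectrally equivalent block solves. We have not constructed
inexact solvers for $\bar A$ and $S_R$ with the same uniformity.

\appendix
\section{Proof of \texorpdfstring{\cref{lem:local}}{the local lifting lemma}}
\label{ap:local}

By affine scaling we may work on a fixed simplex $K$. Constants in this
appendix may depend on $K$ and on the fixed integers in each statement,
but not on the degree of the polynomials. Let $\PP$ be the space of all
polynomials, and put
\begin{equation*}
  \Xi:=\xi_0\cdots\xi_d,\qquad\Xi_0:=\xi_1\cdots\xi_d,\qquad
  \delta:=\min_i\xi_i,\qquad
  \beta_m:=\Xi^m\Big/\int_K\Xi^m .
\end{equation*}
When a face is singled out, we number the vertices so that it is
$F=\{\xi_0=0\}$ and place the origin at $a_0$. Then $\xi_1,\dots,\xi_d$
and $1-\xi_0$ are linear functions, and $K$ is the part of the cone
$\mathcal C:=\{\xi_1,\dots,\xi_d>0\}$ on which $\xi_0>0$.

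For a simplex or cone $D$, let $\HH^s(D):=H_0^s(D)$ for integers $s\ge0$
and $\HH^s(D):=H^s(D)=(H_0^{-s}(D))^*$ for integers $s<0$. On a simplex,
define $\HH^s$ for half-integers by interpolation. Then
$\HH^s(D)\subset H^s(D)$ continuously. For $s>0$, the $\HH^s$ norm is
equivalent to the $H^s$ norm of the extension by zero \cite[Chapter 3
and Appendix B]{mclean}. By Hardy's inequality, duality, and
interpolation,
\begin{equation}
  \label{eq:hardy}
  \text{first derivatives and multiplication by $1/\xi_j$ map $\HH^s(D)$ boundedly into $\HH^{s-1}(D)$,}
\end{equation}
whenever $\xi_j$ vanishes on a face of $D$.

\subsection{Two Averaging Operators}

Let $d\ge2$, and let $\rho$ be smooth, compactly supported in the
interior of $F$, and of integral one. For polynomials $\theta$ on $F$
and $f$ on $K$ define
\begin{equation*}
  \mathcal E\theta(x):=\int_F\rho(y)\,\theta(x+\xi_0(x)y)\dif y,\qquad
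  \mathcal Bf(x):=-\int_F\rho(y)\,y\int_0^{\xi_0(x)}f(x+\tau y)\dif\tau\dif y .
\end{equation*}
Then $\mathcal E\theta=\theta$ on $F$, $\deg\mathcal E\theta\le\deg\theta$,
$\nabla\cdot\mathcal Bf=f$, and $\deg\mathcal Bf\le\deg f+1$. Also,
$\mathcal B$ maps $\xi_0^m\PP$ into $[\xi_0^{m+1}\PP]^d$. The operator
$\mathcal B$ is a relative of the regularized Poincar\'e and Bogovski\u{\i}
operators \cite{cm}. The device of dividing by barycentric coordinates
before extending comes from \cite{munoz}; see also \cite{ps}.

\begin{lemma}
  \label{lem:avg}
  Let $\gamma$ be a multi-index with $\gamma_0=0$, let $s,l\ge0$ be
  integers, and let $a\in\{0,\frac12\}$. Then
  \begin{align}
    \label{eq:E}
    \norm{\xi_0^a\nabla^s\bigl(\xi_0^l\xi^\gamma\mathcal E(\theta/\xi^\gamma)\bigr)}_K
    &\lesssim\norm{\theta}_{\HH^{s-l-a-1/2}(F)}
    &&\forall\theta\in\xi^\gamma\PP,\\
    \label{eq:B}
    \norm{\xi^\gamma\mathcal B(f/\xi^\gamma)}_{H^{s+1}(K)}
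    &\lesssim\norm{f}_{H^s(K)}
    &&\forall f\in\xi^\gamma\PP\cap H_0^s(K).
  \end{align}
\end{lemma}
\begin{proof}
  Since $\xi_j(x)=\xi_j(x+\tau y)-\tau\xi_j(y)$ for $j\ge1$,
  \begin{equation*}
    \frac{\xi^\gamma(x)}{\xi^\gamma(x+\tau y)}
    =\sum_{\gamma'\le\gamma}\binom{\gamma}{\gamma'}
    (-\tau)^{|\gamma'|}\frac{\xi^{\gamma'}(y)}{\xi^{\gamma'}(x+\tau y)} .
  \end{equation*}
  Each term is an unweighted average, with another smooth $\rho$ and an
  extra factor $\tau^{|\gamma'|}$, applied to $\theta/\xi^{\gamma'}$ or
  $f/\xi^{\gamma'}$. By \cref{eq:hardy}, the division costs $|\gamma'|$
  derivatives. It remains to show that each factor $\tau$ gains one. The
  normalization of $\rho$ plays no role in this.

  For \cref{eq:E}, we show the estimate for $\gamma=0$ with the norm of
  $H^{s-l-a-1/2}(F)$ on the right. Extend $\theta$ to the plane of $F$
  with comparable norm. This does not change $\mathcal E\theta$ in the
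  interior of $K$. Fix $y_0$ in the interior of $F$ and use the
  coordinates $x'=x+\xi_0y_0$ and $\xi_0\in(0,1)$, so that
  \begin{equation}
    \label{eq:Econv}
    \mathcal E\theta=\int_F\rho(y)\,\theta(x'+\xi_0(y-y_0))\dif y .
  \end{equation}
  After a Fourier transform in $x'$, the operator $\xi_0^l\mathcal E$ is
  multiplication by $\xi_0^l\hat\rho(\xi_0\varsigma)$, where $\hat\rho$
  is a Schwartz function. With $\Lambda=1+|\varsigma|$, the $j$th
  $\xi_0$-derivative of this multiplier is
  $O(\Lambda^{j-l}(1+\xi_0\Lambda)^{-2})$. Squaring and integrating
  against $\xi_0^{2a}\dif\xi_0$ gives the claim.

  For \cref{eq:B}, extend $f$ by zero to $\mathcal C$. We may then
  integrate over all $\tau>0$ and insert a smooth cutoff equal to one on
  $[0,1]$. The average with the factor $\tau^l$ becomes a convolution.
  Its kernel is compactly supported, smooth away from the origin, and
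  homogeneous of degree $l+1-d$ near the origin. A dyadic decomposition
  shows that its Fourier transform is $O((1+|\varsigma|)^{-l-1})$. The
  values of the convolution in $\mathcal C$ depend only on the data in
  $\mathcal C$. It therefore maps $H^{s-l}(\mathcal C)$ boundedly into
  $H^{s+1}(\mathcal C)$.
\end{proof}

\subsection{A Right Inverse of the Divergence}

We first treat polynomials that vanish to high order on $\partial K$. As
in the two-dimensional constructions of \cite{vogelius,ls,ap}, we
integrate and then correct the boundary values by a divergence-free
field. Here the correction is obtained by induction on the dimension.

\begin{lemma}
  \label{lem:T}
  For all $d,N\ge1$ there exist $m\ge N$ and a linear map
  $T:\Xi^m\PP\to[\Xi^N\PP]^d$ such that $\deg Tf\le\deg f+1$,
  $\nabla\cdot Tf=f$ whenever $\int_Kf=0$, and
  \begin{equation}
    \label{eq:T}
    \norm{Tf}_{\HH^{s+1}(K)}\lesssim\norm{f}_{\HH^s(K)}
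    \qquad\text{for }s\in\{0,\tfrac12,1,\dots,N-1\}.
  \end{equation}
\end{lemma}
\begin{proof}
  The space $\Xi^m\PP$ is dense in $H_0^s(K)$ for $s\le m$: approximate
  $\varphi/\Xi^m$ by polynomials for $\varphi\in C_c^\infty$. By
  interpolation it is thus enough to prove \cref{eq:T} for integers $s$.
  If $d=1$, take $m=N$ and integrate $f-(\int f)\beta_m$ from an
  endpoint.

  Let $d\ge2$. Let $T_F$ and $m_F$ be given by the lemma in dimension
  $d-1$ with $N+1$ in place of $N$, and set $m:=m_F+1\ge N+2$. Let
  $f\in\Xi^m\PP$ have degree $k$. All steps below are linear in $f$ and
  do not depend on $s$ or $k$.

  \textbf{Step 1: reduction to single faces.} Let
  $v^0:=\Xi_0^m\mathcal B(f/\Xi_0^m)\in[\Xi^m\PP]^d$. It has degree at
  most $k+1$, and $\norm{v^0}_{H^{s+1}}\lesssim\norm{f}_{H^s}$ by
  \cref{eq:B}. Moreover,
  \begin{equation*}
    f-\nabla\cdot v^0=\sum_{j=1}^d\tilde f_j,\qquad
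    \tilde f_j:=-m\,\xi_j^{-1}\,v^0\cdot\nabla\xi_j .
  \end{equation*}
  Put $f_j:=\tilde f_j-(\int_K\tilde f_j)\beta_m$. If $\int_Kf=0$, the
  sum is unchanged. Each $f_j$ has mean zero and degree at most $k$, and
  \begin{equation*}
    \xi_jf_j\in\Xi^m\PP,\qquad
    \norm{\xi_jf_j}_{H^{s+1}}\lesssim\norm{f}_{H^s}.
  \end{equation*}
  It remains to invert the divergence for one such function. We renumber
  the vertices and call it $f_0$.

  \textbf{Step 2: radial integration.} Let
  $\phi(x):=\int_0^1t^{d-1}f_0(tx)\dif t$. Then $\nabla\cdot(x\phi)=f_0$
  and $\phi\in\Xi_0^{m-1}\PP$. For a polynomial $q$ and $y\in F$, let
  $H(\varrho)=\int_0^\varrho t^{d-1}|q(ty)|\dif t$. Integration by parts
  and $1-\varrho^d\le d(1-\varrho)$ give
  \begin{equation*}
    \int_0^1H^2\varrho^{-d-1}\dif\varrho
    =\frac2d\int_0^1HH'(\varrho^{-d}-1)\dif\varrho
    \le2\int_0^1H\,|q(\varrho y)|\,\frac{1-\varrho}{\varrho}\dif\varrho .
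  \end{equation*}
  By the Cauchy--Schwarz inequality and integration over $y$, the
  $L^2(K)$ norm of $\int_0^1t^{d-1}|q(tx)|\dif t$ is at most
  $2\norm{\xi_0q}_K$. Applying this to the derivatives of $f_0$ and
  using \cref{eq:hardy},
  \begin{equation*}
    \norm{\phi}_{H^{s+1}}\lesssim\sum_{j\le s+1}\norm{\xi_0\nabla^jf_0}_K
    \lesssim\norm{\xi_0f_0}_{H^{s+1}} .
  \end{equation*}
  The trace $g:=\phi|_F$ has mean zero and is divisible by
  $\Xi_0^{m_F}$. The extension of $\phi$ by zero to the half-space
  $\{\xi_0>0\}$ is in $H^{s+1}$, so
  $\norm{g}_{\HH^{s+1/2}(F)}\lesssim\norm{\phi}_{H^{s+1}}$. Since
  $\xi_0^{m-1}$ divides $f_0$ and $\xi_0(ty)=1-t$ for $y\in F$, we also
  have, with $\varrho:=1-\xi_0$,
  \begin{equation}
    \label{eq:g}
    \deg g\le k-m+1,\qquad
    \phi(x)=\varrho^{-d}g(x/\varrho)+O(\xi_0^m)\quad\text{near }F .
  \end{equation}

  \textbf{Step 3: a divergence-free correction.} Let $\psi:=T_Fg$, a
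  field tangent to $F$. It is divisible by $\Xi_0^{N+1}$, and
  $\norm{\psi}_{\HH^{s+3/2}(F)}\lesssim\norm{g}_{\HH^{s+1/2}(F)}$. Define
  \begin{equation*}
    \Phi(x):=\varrho^{1-d}\psi(x/\varrho),\qquad
    L\Psi:=x\,\nabla\cdot\Psi-(x\cdot\nabla)\Psi-(d-1)\Psi .
  \end{equation*}
  Direct differentiation shows that $\nabla\cdot L\Psi=0$ for every
  smooth $\Psi$. The field $\Phi$ is homogeneous of degree $1-d$, and
  $\nabla\cdot\Phi=\varrho^{-d}g(x/\varrho)$. By \cref{eq:g},
  \begin{equation}
    \label{eq:LPhi}
    L\Phi=x\,\nabla\cdot\Phi=x\phi+O(\xi_0^m).
  \end{equation}

  We now replace $\Phi$ by a polynomial. In the coordinates of
  \cref{eq:Econv}, $x/\varrho=y_0+(x'-y_0)/(1-\xi_0)$. The Taylor
  expansion of the homogeneous function $\Phi/\Xi_0^{N+1}$ in $\xi_0$
  therefore reads
  \begin{equation*}
    \Phi/\Xi_0^{N+1}=\sum_{l=0}^N\xi_0^l\,\theta_l(x')+O(\xi_0^{N+1}),
  \end{equation*}
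  where $\theta_l$ is obtained by applying a polynomial of degree $l$ in
  the operator $(x'-y_0)\cdot\nabla$ to $\psi/\Xi_0^{N+1}$. This
  operator does not raise degrees. Conjugating it by $\Xi_0^{N+1}$ only
  adds multiples of $1$ and of the $1/\xi_j$. Hence \cref{eq:hardy}
  gives
  \begin{equation*}
    \norm{\Xi_0^{N+1}\theta_l}_{\HH^{s+3/2-l}(F)}\lesssim\norm{\psi}_{\HH^{s+3/2}(F)} .
  \end{equation*}
  Choose $\rho$ such that $\int_F\rho q=q(y_0)$ for all $q\in\PP_N(F)$.
  By \cref{eq:Econv}, $\mathcal E\theta_l=\theta_l(x')+O(\xi_0^{N+1})$.
  The polynomial
  \begin{equation*}
    \tilde\Phi:=\Xi_0^{N+1}\sum_{l=0}^N\xi_0^l\,\mathcal E\theta_l
  \end{equation*}
  thus satisfies $\tilde\Phi=\Phi+O(\xi_0^{N+1})$. By \cref{eq:g},
  $\deg\tilde\Phi\le N+\deg\psi\le N+k-m+2\le k$, and by \cref{eq:E},
  $\norm{\tilde\Phi}_{H^{s+2}}\lesssim\norm{\psi}_{\HH^{s+3/2}(F)}$.

  The field $x\phi-L\tilde\Phi$ has divergence $f_0$ and degree at most
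  $k+1$, and its $H^{s+1}$ norm is $\lesssim\norm{f}_{H^s}$. It is
  divisible by $\Xi_0^N$ by construction, and by $\xi_0^N$ because of
  \cref{eq:LPhi}. Define $Tf$ as the sum of $v^0$ and these $d$ fields.
\end{proof}

\subsection{Reduction to Polynomials that Vanish on the Boundary}

In this subsection, ``the three norms'' are $\norm{f}_K$,
$\norm{\delta^{1/2}f}_K$, and $\norm{f}_{H^{-1}(K)}$.

\begin{lemma}
  \label{lem:split}
  Let $d,M\ge1$. For all sufficiently large $k$, every $f\in\PP_k$ can
  be written as $f=\sum_{j=0}^df_j$ with $f_j\in\xi_j^M\PP\cap\PP_k$, in
  such a way that $f\mapsto f_j$ is bounded in each of the three norms,
  uniformly in $k$.
\end{lemma}
\begin{proof}
  Define commuting operators $D_j$ on $\PP_k$ by
  $D_j\xi^\gamma=2^{-\gamma_j}\xi^\gamma$ for $|\gamma|=k$. Then
  $D_jf=(1-\xi_j/2)^k\,f\circ\Phi_j$, where $\Phi_j$ halves $\xi_j$ and
  renormalizes the barycentric coordinates. The map $\Phi_j$ is a
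  diffeomorphism of $\overline K$ that does not depend on $k$, and
  $\delta\circ\Phi_j$ is comparable to $\delta$. The factor
  $(1-\xi_j/2)^k$ is at most one and its gradient is $\lesssim1/\xi_j$.
  By Hardy's inequality it is a uniformly bounded multiplier on
  $H_0^1(K)$, and hence on $H^{-1}(K)$. So $D_j$ is uniformly bounded in
  the three norms.

  Let $\pi(t):=\prod_{l=0}^{M-1}(1-2^lt)$. Then $\pi(D_j)$ maps into
  $\xi_j^M\PP$. Since $t$ divides $1-\pi(t)$ and $\prod_jD_j=2^{-k}I$,
  the operator $R:=\prod_j(I-\pi(D_j))$ has norm $O(2^{-k})$ in the
  three norms. For large $k$ set
  \begin{equation*}
    f_j:=\pi(D_j)\prod_{i<j}(I-\pi(D_i))\,(I-R)^{-1}f .
  \end{equation*}
  The sum of the $f_j$ telescopes to $f$.
\end{proof}

\begin{lemma}
  \label{lem:W}
  Let $d\ge2$ and $m\ge1$. For all sufficiently large $k$ and all
  $f\in\PP_{k-1}$ there exists $z\in[\PP_k]^d$ with $z\cdot n=0$ on
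  $\partial K$, $f-\nabla\cdot z\in\Xi^m\PP$, and
  \begin{equation}
    \label{eq:W}
    \norm{\nabla z}_K\lesssim\norm{f}_K,\qquad
    \norm{\delta^{1/2}\nabla z}_K+\norm{z}_{\partial K}\lesssim\norm{\delta^{1/2}f}_K,\qquad
    \norm{z}_K\lesssim\norm{f}_{H^{-1}(K)} .
  \end{equation}
\end{lemma}
\begin{proof}
  We first show how to move one order of vanishing from one face to
  another. Let $f=\xi^\gamma q$ with $q\in\PP$ and $\gamma_j\ge1$ for
  some $j\ne0$. Let $\rho$ now be smooth, compactly supported in the
  interior of $K$, and of integral one. Set
  \begin{equation*}
    \tilde q(x):=\int_K\rho(y)\,q(x+\xi_0(x)y)\dif y,\qquad
    z:=\frac{a_0-a_j}{\gamma_0+1}\,\xi_0\,\xi^\gamma\tilde q .
  \end{equation*}
  Then $z\in[\PP_k]^d$. It vanishes on the faces $\xi_0=0$ and $\xi_j=0$
  and is tangent to the others. The derivative of $\xi_i$ along
  $a_0-a_j$ is $1$ for $i=0$, $-1$ for $i=j$, and zero otherwise. As
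  $\xi_0$ divides $q-\tilde q$, it follows that
  \begin{equation}
    \label{eq:transfer}
    f-\nabla\cdot z\in\xi^{\gamma+e_0-e_j}\PP .
  \end{equation}

  Up to a constant vector, $z(x)=\int_K\mathcal K(x,x')f(x')\dif x'$ with
  \begin{equation*}
    \mathcal K(x,x')=\xi_0(x)^{1-d}\,
    \rho\Bigl(\frac{x'-x}{\xi_0(x)}\Bigr)\frac{\xi^\gamma(x)}{\xi^\gamma(x')} .
  \end{equation*}
  For $x'=x+\xi_0(x)y$ we have $\xi_0(x')=\xi_0(x)\xi_0(y)$ and
  $\xi_i(x')=\xi_i(x)+\xi_0(x)\xi_i(y)$ for $i\ge1$. On the support of
  $\mathcal K$, therefore, $\xi_i(x')\gtrsim\xi_i(x)+\xi_0(x)$ for all
  $i$, and
  \begin{equation*}
    |x-x'|\lesssim\xi_0(x)\simeq\delta(x'),\qquad
    \xi_0(x)^{-1}|\mathcal K|+|\nabla_x\mathcal K|+|\nabla_{x'}\mathcal K|
    \lesssim\xi_0(x)^{-d}.
  \end{equation*}
  Schur's test and $\delta(x)\le\xi_0(x)$ give the two bounds on
  $\nabla z$ in \cref{eq:W}. For the bound on $\norm{z}_K$, write
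  $f=\nabla\cdot\Psi$ with $\norm{\Psi}_K\lesssim\norm{f}_{H^{-1}(K)}$,
  integrate by parts in $x'$, and apply Schur's test again. For the
  boundary term, note that
  \begin{equation*}
    |z(x)|^2\lesssim\int_{\operatorname{supp}\mathcal K(x,\cdot)}
    \delta(x')^{2-d}|f(x')|^2\dif x' .
  \end{equation*}
  Each $x'$ contributes for a set of points $x\in\partial K$ of measure
  $\lesssim\delta(x')^{d-1}$. Hence
  $\norm{z}_{\partial K}\lesssim\norm{\delta^{1/2}f}_K$.

  So $z$ satisfies \cref{eq:W}, and consequently
  $f\mapsto f-\nabla\cdot z$ is bounded in the three norms. For a
  general $f$, apply \cref{lem:split} with $M=(d+1)m$. For each $f_j$,
  use \cref{eq:transfer} to move $m$ orders of vanishing from the face
  $\xi_j=0$ to each of the other $d$ faces. The number of steps does not
  depend on $k$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of \cref{lem:local}]
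  For $k$ below any fixed threshold, both parts follow from the BDM
  property in \cref{s:wp} and finite dimensionality, with $v=0$ in (a).
  So let $k$ be large, and let $m$ be given by \cref{lem:T} for $N=1$.

  \textbf{Step 1.} Let $f\in\PP_{k-1}$, and let $z$ be given by
  \cref{lem:W}. The polynomial $f-\nabla\cdot z-(\int_Kf)\beta_m$ lies
  in $\Xi^m\PP\cap\PP_{k-1}$ and has mean zero, so we may apply $T$ to
  it. By \cref{lem:algebraic}, $|K|\beta_m-\beta_K$ is the divergence of
  a fixed polynomial field that vanishes on $\partial K$. We obtain
  $v\in[\PP_k\cap H_0^1(K)]^d$ with
  \begin{equation}
    \label{eq:decomp}
    f=\nabla\cdot(v+z)+m_K(f)\beta_K,\qquad\norm{\nabla v}_K\lesssim\norm{f}_K .
  \end{equation}
  For $f=\nabla\cdot w$ we have $\norm{f}_{H^{-1}(K)}\le\norm{w}_K$, and
  (a) follows from \cref{eq:W}.

  \textbf{Step 2.} For (b) we may assume that $g$ is supported on one
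  face $F$. \Cref{lem:split} on $F$, with $M=1$, gives
  $g=\sum_{j=1}^dg_j$ with $g_j\in\xi_j\PP\cap\PP_k(F)$ and
  $\norm{g_j}_F\lesssim\norm{g}_F$. Let $H_F$ be the distance from $a_0$
  to the plane of $F$, and set
  \begin{equation*}
    v^0:=H_F^{-1}\sum_{j=1}^d(a_j-a_0)\,\xi_j\,\mathcal E(g_j/\xi_j)\in[\PP_k]^d .
  \end{equation*}
  Then $v^0\cdot n=g$ on $F$. On each of the other faces, every term
  either vanishes or is tangential.

  Since $\xi_j(x)\le\xi_j(x+\xi_0(x)y)$,
  \begin{equation*}
    |\xi_j\mathcal E(g_j/\xi_j)(x)|\le\int_F|\rho(y)|\,|g_j(x+\xi_0(x)y)|\dif y .
  \end{equation*}
  For $y\in\operatorname{supp}\rho$, the map $x\mapsto x+\xi_0(x)y$ sends
  each face of $K$ injectively into $F$, with Jacobian bounded below.
  Minkowski's inequality, and \cref{eq:E} with $s=1$, $l=0$, and
  $a=\frac12$, give
  \begin{equation*}
    \norm{v^0}_{\partial K}+\norm{\delta^{1/2}\nabla v^0}_K\lesssim\norm{g}_F .
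  \end{equation*}
  Apply \cref{eq:trace} to the simplices $\{\delta>t\}$ and integrate
  over $0<t<ck^{-2}$. For a small constant $c$, the layer
  $\{\delta<ck^{-2}\}$ carries at most half of the squared $L^2$ norm of
  any polynomial in $\PP_k$. Hence
  $\norm{\nabla v^0}_K\lesssim k\norm{\delta^{1/2}\nabla v^0}_K\lesssim k\norm{g}_F$.

  Finally, apply \cref{eq:decomp} to $f=\nabla\cdot v^0$. The field
  $v^0-v-z$ has normal trace $g$, and its divergence is a multiple of
  $\beta_K$. By \cref{eq:W,eq:decomp},
  \begin{equation*}
    \norm{v^0-v-z}_{\partial K}\lesssim\norm{v^0}_{\partial K}+\norm{\delta^{1/2}f}_K
    \lesssim\norm{g}_F,\qquad
    \norm{\nabla(v^0-v-z)}_K\lesssim\norm{\nabla v^0}_K\lesssim k\norm{g}_F .
  \end{equation*}
  This proves (b).
\end{proof}

\end{document}
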